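\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[Equilibrium states for context-free shifts]
{Finiteness and mixing of equilibrium states\\ for context-free shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study H\"older continuous potentials on subshifts defined by context-free languages. These subshifts come next after the sofic shifts in the Chomsky hierarchy, and the Dyck system is their basic example. We prove that every such potential has only finitely many ergodic equilibrium states. In particular, every context-free shift has only finitely many ergodic measures of maximal entropy. No irreducibility, unambiguity or pressure gap is assumed. Up to a finite period, all these measures have the $K$-property, and so are mixing of all orders. For all sofic-Dyck shifts, which include the Dyck, Motzkin and Markov-Dyck shifts, we prove that they are exponentially mixing up to the same period.
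\end{abstract}
\maketitle

\section{Introduction}
The even shift
\[\{x\in\{0,1\}^{\Z}\colon\text{none of the words }10^{2n+1}1,\ n\geq0,\text{ occurs in }x\}\]
is the standard example of a sofic shift, that is, a subshift whose language is recognized by a finite automaton. The thermodynamics of sofic shifts is classical. A H\"older continuous potential has finitely many ergodic equilibrium states, and each of them mixes exponentially up to a finite period \cite{Bow75,W73}.

How much of this picture survives when the automaton is given a stack? The resulting subshifts are those defined by context-free languages. The best known is the Dyck system, formed by legally nested brackets of $m\geq2$ kinds. Krieger \cite{Kri74} showed that it has exactly two ergodic measures of maximal entropy, although it is transitive. It is also the symbolic model of the heterochaos baker maps \cite{TY}, and Takahasi \cite[Theorem~C]{Tak} used these maps to prove that both measures are exponentially mixing. He expected a purely symbolic proof to be difficult, and suggested extending his approach to other highly symmetric subshifts, such as the Motzkin system.

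In this paper we treat all context-free languages and all H\"older continuous potentials. We show that finiteness and the $K$-property survive in this generality, and that exponential mixing survives whenever the moves of the stack can be read from the letters. We first describe the systems and then state the results.

\subsection{Context-free shifts}
Let $\Sigma$ be a finite alphabet. Let $\sigma$ be the left shift on $\Sigma^\Z$, and give this space the metric $d(x,x')=\exp(-\min\{|i|\colon x_i\neq x_i'\})$. For a language $L\subset\Sigma^*$ put
\[X_L=\{x\in\Sigma^\Z\colon\text{every finite subword of $x$ is a subword of a word in $L$}\}.\]
A non-empty subshift is a {\it context-free shift} if it equals $X_L$ for some context-free language $L$. Any subshift whose own language is context-free is of this form.

A {\it pushdown graph} $\G$ is a finite directed graph, with vertex set $Q$ and with multiple edges allowed, equipped with the following data. Each edge $e$ has a label $\pi(e)\in\Sigma$, and is of one of three kinds: {\it opening}, {\it closing} or {\it neutral}. Each opening or closing edge also carries an index. Along a path, opening and closing edges are matched in the same way as left and right parentheses. The path is {\it admissible} if any two matched edges have the same index. Let $Y_\G$ be the subshift of bi-infinite admissible paths, and put $X_\G=\pi(Y_\G)$. Context-free shifts are exactly the non-empty subshifts of the form $X_\G$ (Proposition~\ref{present}).

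If the kind of each edge is determined by its label, then $X_\G$ is a {\it sofic-Dyck shift} \cite{BBD16}. The Dyck system is given by one vertex with $m$ opening and $m$ closing loops. Adding neutral loops gives the Motzkin shifts. All sofic shifts and all Markov-Dyck shifts \cite{KM11} are sofic-Dyck.

\subsection{Equilibrium states}
Let $X$ be a subshift and $\phi\colon X\to\mathbb R$ a continuous function. An {\it equilibrium state} for $\phi$ is a shift invariant probability measure which maximizes $h(\mu)+\int\phi\,{\rm d}\mu$, where $h$ denotes the entropy. The maximum is attained and is called the pressure. For $\phi=0$ one obtains the measures of maximal entropy.

An invertible probability preserving system has the {\it $K$-property} if its Pinsker sigma-algebra is trivial. This implies mixing of all orders \cite{RS61,Wal82}. Given $p\geq1$ and a $\sigma^p$-invariant probability measure $\nu$ on $X$, we call $(\sigma^p,\nu)$ {\it exponentially mixing} if for each H\"older exponent there is $\lambda\in(0,1)$ such that
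\[\int\varphi\,(\psi\circ\sigma^{pn})\,{\rm d}\nu-\int\varphi\,{\rm d}\nu\int\psi\,{\rm d}\nu=O(\lambda^n)\]
for all functions $\varphi$, $\psi$ on $X$ that are H\"older continuous with this exponent.

\subsection{Statements of the results}
Our main result is the following.

\begin{theorema}
Every H\"older continuous potential on a context-free shift has only finitely many ergodic equilibrium states. In particular, every context-free shift has only finitely many ergodic measures of maximal entropy.
\end{theorema}

A second stack cannot be allowed. Consider the context-free languages
\[L_1=\{a^nba^nc\colon n\geq1\}^*\ \text{ and }\ L_2=\{a^nca^nb\colon n\geq1\}^*.\]
In any point of $X_{L_1}\cap X_{L_2}$ the letters $b$ and $c$ alternate, and all finite gaps between them have the same length. So this intersection is countable, and it contains the periodic orbit of $a^nba^nc$ for every $n$. Taking products with the full shift on two symbols, we obtain two context-free shifts whose intersection has entropy $\log2$ and infinitely many ergodic measures of maximal entropy.

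The second result describes the measures in Theorem~A.

\begin{theoremb}
Let $\mu$ be an ergodic equilibrium state for a H\"older continuous potential on a context-free shift $X$. There exist $p\geq1$ and a $\sigma^p$-invariant Borel set $X_0$ such that $X_0,\sigma X_0,\ldots,\sigma^{p-1}X_0$ partition $X$ mod $0$, and $(\sigma^p,\mu_0)$ has the $K$-property, where $\mu_0=p\mu|_{X_0}$. In particular $(\sigma^p,\mu_0)$ is mixing of all orders, and $h(\mu)>0$ unless $\mu$ is carried by a periodic orbit.
\end{theoremb}

The third result gives the rate of mixing.

\begin{theoremc}
In Theorem~B, if $X$ is a sofic-Dyck shift then $(\sigma^p,\mu_0)$ is exponentially mixing.
\end{theoremc}

Krieger's two measures are Bernoulli and so have $p=1$. Hence Theorem~C contains \cite[Theorem~C]{Tak}. We do not know whether Theorem~C holds for all context-free shifts.

\subsection{Outline of proofs and the structure of the paper}
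There are two difficulties. First, a word may label exponentially many admissible paths, so an equilibrium state on $X_\G$ need not come from one on $Y_\G$. Second, a typical path may have every position enclosed by infinitely many matched pairs, and then it has no renewal times.

In Section~2 we show that the total weight of any code is bounded, and that the words typical for an equilibrium state have at least polynomial weight. In Section~3 we play these two bounds against each other. At each length scale we construct one code, which depends on no measure. A typical word of length $n$ contains a word of this code at a definite proportion of the $\log n$ scales, and these words are adjacent to each other. If there were infinitely many ergodic equilibrium states, one of them would get a very small share of the code at most scales. Its typical words would then have less than polynomial weight.

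In Section~4 we prove that equilibrium states are non-singular under substitutions of words, and deduce Theorem~B. In Section~5 we show that a context-free language with finite first moment has exponentially decaying weights. This reduces Theorem~C to finding a context-free code which carries the measure. When there are no renewal times, we find one by showing that the stack imposes no constraint at long range.

\subsection{Comparison with results on the Dyck system and its relatives}
The arguments in \cite{Kri74} and \cite{Tak} concern the zero potential and use the symmetry of the Dyck system. Meyerovitch \cite{Mey13} studied the relation between Gibbs and equilibrium measures on it. For Markov-Dyck and sofic-Dyck shifts, entropies and zeta functions are studied in \cite{KM11,BBD16}. As far as we know, Theorem~A is new even for measures of maximal entropy on sofic-Dyck shifts.

Theorem~C includes measures for which opening and closing letters have the same frequency. By contrast, the Lebesgue measure of the heterochaos baker map with this property mixes only polynomially \cite{TT}.

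\subsection{Comparison with results on general subshifts}
Uniqueness or finiteness of equilibrium states is known for subshifts of quasi-finite type \cite{Buz05}, for subshifts with non-uniform specification \cite{C18,CT13}, and for many coded shifts \cite{KSW24,Pav20}. These results require that some set of obstructions have less than full pressure. Theorems~A, B and C have no such hypothesis.

Several of our tools adapt known ideas. Lemma~\ref{kraft} is a weighted Kraft--McMillan inequality. Proposition~\ref{subst} is a version, for substitutions that depend on a hidden path, of the Lanford--Ruelle argument \cite{LR69,Mey13} and of the extender set inequality of Garc\'ia-Ramos and Pavlov \cite{GP19}. Proposition~\ref{gap} is a finite-size criterion in the spirit of \cite{Sim80}. The summaries in Section~\ref{summary-sec} are due to Alur and Madhusudan \cite{AM04}, and the minimal rank argument in Section~\ref{nofree-sec} is the usual way to find synchronizing words in sofic shifts.

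\section{Combinatorics of pushdown graphs}
In Section~\ref{path-sec} we fix terminology, and in Section~\ref{present-sec} we present context-free shifts by pushdown graphs. Section~\ref{weight-sec} contains three estimates on weights. In Section~\ref{free-sec} we divide ergodic measures into two types.

\subsection{Paths}\label{path-sec}
The vertex of a path $y$ at {\it time} $t$ is the initial vertex of the edge $y_t$, and $y_{[a,b)}$ denotes the subpath from time $a$ to time $b$. The {\it height} along a path goes up by one at opening edges and down by one at closing edges. An admissible path is {\it ascending} if its height is never below the initial value, {\it descending} if its height is never below the final value, and {\it balanced} if both hold. The following facts are immediate.
\begin{itemize}
\item[(i)] Initial segments and concatenations of ascending paths are ascending.
\item[(ii)] A path stays admissible when a balanced subpath is replaced by another balanced path with the same endpoints.
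\end{itemize}
Reversing all edges and interchanging the kinds `opening' and `closing' gives a pushdown graph for the reversed shift. This {\it time reversal} interchanges ascending and descending paths, and it preserves the hypotheses and conclusions of Theorems~A, B and C.

By compactness, $x\in X_\G$ if and only if every finite subword of $x$ labels an admissible path. Every ergodic measure $\mu$ on $X_\G$ has a {\it lift}, namely an ergodic measure $\hat\mu$ on $Y_\G$ with $\pi_*\hat\mu=\mu$.

\subsection{Presentations}\label{present-sec}
\begin{prop}\label{present}
A non-empty subshift is a context-free shift if and only if it equals $X_\G$ for some pushdown graph $\G$.
\end{prop}
\begin{proof}
The labels of finite admissible paths are accepted by a pushdown automaton. This proves the `if' part.

Conversely, let $L$ be context-free. The non-empty words of $L$ are generated by a grammar without useless symbols whose rules have the forms $A\to a$, $A\to aB$ and $A\to aBC$ (Greibach two-form, see \cite[Chapter~4]{Har78}). Let $A_0$ be the start symbol. Consider the graph with vertices $(A,r)$, where $A$ is a non-terminal and $r$ is a rule of the third form or an extra symbol $\bot$. It has the following edges, each labeled $a$:
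\begin{itemize}
\item a neutral edge $(A,r)\to(B,r)$ for each rule $A\to aB$;
\item an opening edge $(A,r)\to(B,r')$ with index $(r',r)$ for each rule $r'=(A\to aBC)$;
\item a closing edge $(A',r')\to(C,r)$ with index $(r',r)$ for each rule $A'\to a$, where $C$ is the last symbol of the rule $r'$.
\end{itemize}
Ascending paths from $(A_0,\bot)$ record the unfinished leftmost derivations, so their labels are the proper prefixes of words in $L$. Call them {\it initial paths}, and let $\G$ be the subgraph formed by their edges. It suffices to show that every finite admissible path $\gamma$ in $\G$ is a subpath of an initial path.

If $\gamma$ is ascending, precede it by an initial path leading to its first vertex. Otherwise let $(r',r)$ be the index of its first unmatched closing edge $e$, where $r'=(A\to aBC)$. The part of $\gamma$ before $e$ is balanced, and balanced paths preserve the second coordinate of the vertex. So the first vertex $v$ of $\gamma$ has second coordinate $r'$. Since $v$ lies on an initial path, $\G$ contains a balanced path from $(B,r')$ to $v$. Since $e$ lies on an initial path, $\G$ contains the opening edge $(A,r)\to(B,r')$. Preceding $\gamma$ by this edge and this balanced path gives an admissible path in $\G$ with fewer unmatched closing edges. The claim follows by induction.
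\end{proof}

\subsection{Weights}\label{weight-sec}
From now on $X=X_\G$, $Y=Y_\G$, and $\phi$ is H\"older continuous. We extend $\phi$ to a H\"older continuous function on $\Sigma^\Z$, and subtract a constant so that its pressure on $X$ is $0$. Let $L_n$ be the set of words of length $n$ which occur in $X$, and put $L_{\leq n}=\bigcup_{j=0}^nL_j$. Let $[w]$ be the cylinder of sequences with $x_{[0,|w|)}=w$. For a word $w$ and a set $W$ of words define
\[\omega(w)=\sup_{[w]}\exp\sum_{j=0}^{|w|-1}\phi\circ\sigma^j\ \text{ and }\ \omega(W)=\sum_{w\in W}\omega(w),\]
where the supremum is taken in $\Sigma^\Z$. By H\"older continuity there is $D\geq1$ such that
\begin{equation}\label{mult}
D^{-1}\omega(u)\omega(v)\leq\omega(uv)\leq\omega(u)\omega(v)\ \text{ for all words }u,v.
\end{equation}
The variational principle gives $\frac1n\log\omega(L_n)\to0$.

A set $S$ of non-empty words is a {\it code} if no word has two different factorizations into elements of $S$. This holds if no element is a proper suffix of another (a {\it suffix code}), and likewise for prefixes. We call $S$ {\it allowed} if every word in $S^*$ labels an admissible path. In this case the periodic repetition of any non-empty word in $S^*$ belongs to $X$.

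\begin{lemma}\label{kraft}
Every allowed code $S$ satisfies $\omega(S)\leq D$.
\end{lemma}
\begin{proof}
We may assume that $S$ is finite. Let $N$ be the maximal length of its words. By \eqref{mult} and unique factorization, $D^{-k}\omega(S)^k\leq\omega(S^k)\leq\omega(L_{\leq kN})=e^{o(k)}$ as $k\to\infty$.
\end{proof}

\begin{lemma}\label{poly}
There is $K>0$ such that $\omega(L_{\leq n})\leq n^K$ for all $n\geq2$.
\end{lemma}
\begin{proof}
We claim that an admissible path which visits at most $k$ vertices is a concatenation of at most $4(2^k-1)$ pieces, each of which is an edge, an ascending loop or a descending loop. Let $t$ be a time of minimal height, and $q$ the vertex at time $t$. From its first visit to $q$ until time $t$ the path is a descending loop. From time $t$ until its last visit to $q$ it is an ascending loop. What remains consists of at most two edges and two paths avoiding $q$. The claim follows by induction on $k$.

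The labels of ascending loops at a given vertex with a given positive length form an allowed code, and the same holds for descending loops. By Lemma~\ref{kraft}, the labels of all pieces of length at most $n$ have total weight $O(n)$. Now use the claim and \eqref{mult}.
\end{proof}

\begin{lemma}\label{lower}
Let $\mu$ be an equilibrium state, $n\geq2$ and $W\subset L_n$. If the cylinders $[w]$, $w\in W$, have total $\mu$-measure at least $\theta>0$, then $\omega(W)\geq n^{-(K+1)/\theta}$.
\end{lemma}
\begin{proof}
Let $t\geq\theta$ be this total measure. The partition into $n$-cylinders has entropy at least $nh(\mu)$. Applying Jensen's inequality on $W$ and on $L_n\setminus W$, we get
\[\begin{split}0=n\Big(h(\mu)+\int\phi\,{\rm d}\mu\Big)&\leq\sum_{w\in L_n}\mu[w]\log\frac{\omega(w)}{\mu[w]}\\&\leq\log2+t\log\omega(W)+K\log n.\qedhere\end{split}\]
\end{proof}

\subsection{Free times}\label{free-sec}
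A matched pair of edges $y_i$, $y_j$ {\it encloses} the times $t$ with $i<t\leq j$. A time is {\it free} if no matched pair encloses it.

\begin{lemma}\label{types}
Let $\hat\mu$ be an ergodic measure on $Y$. Possibly after time reversal, one of the following holds for $\hat\mu$-a.e. $y$.
\begin{itemize}
\item[(I)] The free times are unbounded in both directions, and every closing edge is matched. In particular, every subpath starting at a free time is ascending.
\item[(II)] Time $0$ is enclosed by infinitely many matched pairs.
\end{itemize}
\end{lemma}
\begin{proof}
If time $0$ is enclosed by only finitely many pairs, then either it is free or the left end of the outermost pair is free. So if (II) fails, then by ergodicity free times occur almost surely and are unbounded in both directions. An unmatched opening edge cannot precede an unmatched closing edge. By ergodicity again, one of these two kinds almost surely does not occur.
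\end{proof}

\section{Finiteness of equilibrium states for context-free shifts}
In Section~\ref{cut-sec} we show that long ascending or descending paths occur at every scale. In Section~\ref{code-sec} we construct a code for each scale. Section~\ref{pfA} contains the proof of Theorem~A.

\subsection{Ascending paths at every scale}\label{cut-sec}
Put $\ell_k=8^k$ for $k\geq1$. For $q\in Q$, let $E_k^+(q)$ be the set of $y\in Y$ for which there is $a\in[-4\ell_k,-\ell_k]$ such that $y_{[a,0)}$ is ascending and starts at $q$. Let $E_k^-(q)$ be the set of $y\in Y$ for which there is $b\in[\ell_k,4\ell_k]$ such that $y_{[0,b)}$ is descending and ends at $q$.

\begin{lemma}\label{cuts}
For every invariant probability measure $\hat\mu$ on $Y$ and every $k\geq1$,
\[\sum_{q\in Q}\big(\hat\mu(E_k^+(q))+\hat\mu(E_k^-(q))\big)\geq\frac14.\]
\end{lemma}
\begin{proof}
Let $y\in Y$. Let $t_0$ be a time of minimal height in $[0,4\ell_k]$, and $q$ the vertex at time $t_0$. If $t_0\leq2\ell_k$, then $\sigma^ty\in E_k^+(q)$ for all $t\in[3\ell_k,4\ell_k)$. Otherwise $\sigma^ty\in E_k^-(q)$ for all $t\in[0,\ell_k)$. So every orbit spends at least a quarter of the times in $[0,4\ell_k)$ in the union of the sets $E_k^\pm(q)$. Integrate with respect to $\hat\mu$.
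\end{proof}

\subsection{A code for each scale}\label{code-sec}
We say that a word {\it forces} $q$ if every admissible path with this label visits $q$. Let $U$ be the set of labels of ascending loops at $q$. It is closed under concatenation. Suppose that some non-empty word $s\in U$ forces $q$. Let ${\rm Suf}(s)$ be the set of suffixes of $s$, including $s$ and the empty word. For $k\geq1$ define
\[W_k=\{u\in U\colon|u|\geq\ell_k/2\}\ \text{ and }\ S_k=\{u\in W_k\colon\text{no suffix of $u$ lies in }sW_k\}.\]

\begin{lemma}\label{share}
For every $k\geq1$ we have $\omega(S_k)\leq C_1$, where $C_1=|s|D^2/\omega(s)$.
\end{lemma}
\begin{proof}
Let $S$ consist of the words in $S_k$ whose length has a given residue mod $|s|$. Suppose that $u,u'\in S$ and that $su'$ is a proper suffix of $su$. Then $|u|\geq|u'|+|s|$, so $su'$ is a suffix of $u$, which contradicts $u\in S_k$. Hence $sS$ is a suffix code. It is allowed because $sS\subset U$. By \eqref{mult} and Lemma~\ref{kraft}, $\omega(s)\omega(S)\leq D\omega(sS)\leq D^2$. Sum over the residues.
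\end{proof}

\begin{lemma}\label{parse}
Every ascending loop at $q$ of length at least $\ell_k/2$ has a final segment which starts at $q$ and whose label lies in ${\rm Suf}(s)S_k$.
\end{lemma}
\begin{proof}
The label of the loop lies in $W_k$. If it lies in $S_k$, take the whole loop. Otherwise let $su$, with $u\in W_k$, be its shortest suffix in $sW_k$. Then $u\in S_k$. The loop visits $q$ while it reads this occurrence of $s$. Take the segment which starts at that visit.
\end{proof}

The word $u$ in this proof may owe its membership in $U$ to a path unrelated to the given loop. The role of $s$ is to bring us back to a time at which the given loop is at $q$, so that the lemma can be applied again at a larger scale.

\subsection{Proof of Theorem~A}\label{pfA}
Suppose that $\phi$ has infinitely many ergodic equilibrium states. We derive a contradiction in three steps.
\medskip

\noindent{\it Step 1: Reductions.}
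For each of these measures $\mu$, choose an induced subgraph $\mathcal H$ of $\G$ which is minimal subject to $\mu(X_{\mathcal H})=1$. Infinitely many of them have the same $\mathcal H$, and the pressure of $\phi$ on $X_{\mathcal H}$ is still $0$. We replace $\G$ by $\mathcal H$, and obtain distinct ergodic equilibrium states $\mu_1,\mu_2,\ldots$ for which $\G$ itself is minimal. For each $i$ and $q$, some point in the support of $\mu_i$ is not the label of an admissible path avoiding $q$. By compactness, some word of positive $\mu_i$-measure forces $q$.

Choose lifts $\hat\mu_i$. By a diagonal argument, there is an infinite set $\mathcal N$ of integers along which $\frac1N\sum_{k=1}^N\hat\mu_i(E_k^\pm(q))$ converges for all $i$, $q$ and both signs. Put $\theta=1/(40\#Q)$. By Lemma~\ref{cuts}, for each $i$ one of these limits is at least $5\theta$. Passing to an infinite subfamily and reversing time if necessary, we find $q\in Q$ such that the sets $E_k=E_k^+(q)$ satisfy
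\begin{equation}\label{density}
\lim_{N\in\mathcal N}\frac1N\sum_{k=1}^N\hat\mu_i(E_k)\geq5\theta\ \text{ for all }i.
\end{equation}

Let $z$ be a non-empty word of positive $\mu_1$-measure which forces $q$. The $\mu_1$-probability that $x_{[-\ell_k,0)}$ contains two disjoint occurrences of $z$ tends to $1$. So by \eqref{density}, some ascending path starting at $q$ reads $z$ twice. Stop it when it visits $q$ during the second occurrence. We obtain an ascending loop at $q$ whose label $s$ contains $z$, and hence forces $q$. Fix this $s$, and let $S_k$ and $C_1$ be as in Section~\ref{code-sec}.
\medskip

\noindent{\it Step 2: Choice of a measure.}
Put $C_2=\omega({\rm Suf}(s))$ and $K'=2K+(K+1)/\theta$. Fix $\eta>0$, and then an integer $J\geq2$, such that
\begin{equation}\label{eta}
2(C_2\eta)^\theta<32^{-K'}\ \text{ and }\ J\geq\frac{2C_1}{\eta\theta}.
\end{equation}
Choose $r$ such that $\mu_1,\ldots,\mu_J$ induce distinct distributions on words of length $r$. Let $3\delta$ be the least distance between two of these distributions in the maximum norm. Call a word of length at least $r$ {\it $i$-typical} if every word $v$ of length $r$ occurs in it with frequency within $\delta$ of $\mu_i[v]$. No word is $i$-typical for two different $i\leq J$.

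By Birkhoff's theorem there is $k_0$ such that, for each $i\leq J$, the following event has $\mu_i$-measure at least $1-\theta$:
\begin{equation}\label{typical}
\text{for all $k\geq k_0$, all subwords of $x_{[-\ell_k,0)}$ of length $\ell_k/2$ are $i$-typical.}
\end{equation}
Let $S_{k,i}$ be the set of words in $S_k$ whose suffix of length $\ell_k/2$ is $i$-typical. For fixed $k$ these sets are disjoint. Call the scale $k$ {\it light} for $i$ if $\omega(S_{k,i})\leq\eta$, and {\it heavy} otherwise. By Lemma~\ref{share}, each scale is heavy for at most $C_1/\eta$ indices.

Take $N\in\mathcal N$ so large that $\theta N/2\geq k_0+2$ and $\sum_{k=1}^N\hat\mu_i(E_k)\geq4\theta N$ for all $i\leq J$. By \eqref{eta} there is $i\leq J$ for which at most $\theta N/2$ of the scales $k\leq N$ are heavy. Fix this $i$.

The set of points which belong to $E_k$ for at least $2\theta N$ values of $k\leq N$ has $\hat\mu_i$-measure at least $2\theta$. Let $G$ be the set of those points $y$ in it for which $\pi(y)$ satisfies \eqref{typical}. Then $\hat\mu_i(G)\geq\theta$. Put $M=\lceil\theta N\rceil$. For each $y\in G$ there are light scales
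\[k_0\leq k(0)<k(1)<\cdots<k(M)\leq N\ \text{ with }\ y\in E_{k(j)}\text{ for all }j.\]

\noindent{\it Step 3: Counting.}
Let $y\in G$ and $x=\pi(y)$. Choose $a_j\in[-4\ell_{k(j)},-\ell_{k(j)}]$ such that $y_{[a_j,0)}$ is ascending and starts at $q$. We construct times $b_0>b_1>\cdots>b_M$ such that $a_j\leq b_j\leq0$, the path $y$ is at $q$ at time $b_j$, and
\begin{equation}\label{piece}
x_{[b_j,b_{j-1})}\in{\rm Suf}(s)S_{k(j),i}\ \text{ for }1\leq j\leq M.
\end{equation}
Put $b_0=a_0$. Suppose that $b_{j-1}$ has been defined. Then $b_{j-1}\geq-4\ell_{k(j-1)}\geq-\ell_{k(j)}/2$. So $y_{[a_j,b_{j-1})}$ is an ascending loop at $q$ of length at least $\ell_{k(j)}/2$. Let $b_j$ be the starting time of the final segment given by Lemma~\ref{parse}. The last $\ell_{k(j)}/2$ letters of its label form a subword of $x_{[-\ell_{k(j)},0)}$, which is $i$-typical by \eqref{typical}. This proves \eqref{piece}.

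Put $n=4\ell_N$ and $W=\{\pi(y)_{[-n,0)}\colon y\in G\}$. We have shown that every word in $W$ belongs to
\[L_{\leq n}\cdot{\rm Suf}(s)S_{k(M),i}\cdots{\rm Suf}(s)S_{k(1),i}\cdot L_{\leq n}\]
for one of at most $2^N$ choices of light scales $k(1)<\cdots<k(M)$. Note that $C_2\eta<1$. Lemma~\ref{lower}, the upper bound in \eqref{mult} and Lemma~\ref{poly} yield
\[n^{-(K+1)/\theta}\leq\omega(W)\leq n^{2K}\,2^N(C_2\eta)^{\theta N}.\]
Since $n\leq32^N$, this contradicts \eqref{eta}. Theorem~A follows. \qed

\section{Mixing of all orders for context-free shifts}
In Section~\ref{subst-sec} we compare an equilibrium state with its image under a substitution. In Section~\ref{pfB} we use this to identify the Pinsker sigma-algebra. In this section and the next, $\mu$ is an ergodic equilibrium state and $\hat\mu$ is a lift of $\mu$.

\subsection{Substitutions}\label{subst-sec}
Let $u$, $u'$ be words, possibly empty, and let $F\subset\pi^{-1}[u]$ be a Borel subset of $Y$. We say that {\it $u$ can be replaced by $u'$ on $F$} if the following holds for every $y\in Y$. Given any finite set of times $t$ with $\sigma^ty\in F$, at mutual distances greater than $|u|$, replacing $u$ by $u'$ in $\pi(y)$ at all these times produces a point of $X$. In this case let $T\colon F\to X$ be the replacement at time $0$, which leaves the negative coordinates of $\pi(y)$ unchanged.

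\begin{prop}\label{subst}
If $u$ can be replaced by $u'$ on $F$, then for every Borel set $B\subset X$,
\[\hat\mu(T^{-1}B)\leq D^2\frac{\omega(u)}{\omega(u')}\mu(B).\]
\end{prop}
\begin{proof}
By regularity of measures we may assume that $B$ depends only on the coordinates in $[-r,r]$, where $r>|u|+|u'|$. We may also assume $\hat\mu(T^{-1}B)>0$. A {\it $B$-window} in a word is an occurrence of one of the patterns of length $2r+1$ that define $B$. Let $0<a<\hat\mu(T^{-1}B)$ and $b>\mu(B)$.

By Birkhoff's theorem, for all large $n$ there is a set $W\subset L_n$ of total measure at least $1/2$ with the following properties. Each $w\in W$ has at most $bn$ $B$-windows. Moreover $w=\pi(y)_{[0,n)}$ for some $y\in Y$ such that $\sigma^ty\in T^{-1}B$ for at least $an$ times $t\in[2r,n-2r)$. Fix one such $y$ for each $w$.

Let $\varepsilon>0$ be small and put $k=\lfloor\varepsilon n\rfloor$. Choose an ordered list of $k$ of these times, at mutual distances greater than $4r$. This can be done in at least $(an-9rk)^k$ ways. Replacing $u$ by $u'$ at the chosen times gives a word $w'\in L_{\leq2n}$, and \eqref{mult} implies
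\[\omega(w')\geq\left(\frac{\omega(u')}{D^2\omega(u)}\right)^k\omega(w).\]
There is a $B$-window of $w'$ at each of the $k$ modified places, and $w'$ has at most $bn+4rk$ $B$-windows in total. The word $w'$ and the ordered list of these $k$ places determine $w$ and the chosen times. So each $w'$ is produced at most $(bn+4rk)^k$ times, and
\[\omega(L_{\leq2n})\geq\left(\frac{a-9r\varepsilon}{b+4r\varepsilon}\cdot\frac{\omega(u')}{D^2\omega(u)}\right)^k\omega(W).\]
By Lemmas~\ref{poly} and \ref{lower}, the ratio $\omega(L_{\leq2n})/\omega(W)$ grows at most polynomially in $n$. Hence the quantity in parentheses is at most $1$. Let $\varepsilon\to0$, and then let $a\to\hat\mu(T^{-1}B)$ and $b\to\mu(B)$.
\end{proof}

\subsection{Proof of Theorem~B}\label{pfB}
We first find words $u$, $u'$ of different lengths and a set $F$ with $\hat\mu(F)>0$ on which $u$ can be replaced by $u'$.

Suppose that Lemma~\ref{types}(I) holds. For some vertex $q$ the set
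\[F=\{y\colon\text{time $0$ is free, $y$ is at $q$ at time $0$, all closing edges of $y$ are matched}\}\]
has positive measure. By recurrence there is a non-empty ascending loop at $q$. Inserting it at times $t$ with $\sigma^ty\in F$ preserves admissibility, because no pair is matched across these times. Let $u$ be the empty word, and $u'$ the label of the loop.

Suppose that Lemma~\ref{types}(II) holds. Then there are arbitrarily long balanced paths whose cylinders have positive $\hat\mu$-measure. Two of them, $\gamma$ and $\gamma'$, have the same endpoints and different lengths. Take $F=[\gamma]$, $u=\pi(\gamma)$ and $u'=\pi(\gamma')$.

Now let $B$ belong to the Pinsker sigma-algebra of $\mu$. This sigma-algebra coincides mod $0$ with the tail sigma-algebra of the past and with that of the future \cite{RS61}. So each function $1_B\circ\sigma^j$, $j\in\Z$, agrees $\mu$-a.e. with a function of the negative coordinates, and also with a function of the non-negative coordinates. For $y\in F$ write $x=\pi(y)$ and $x'=T(y)$. By Proposition~\ref{subst}, for $\hat\mu$-a.e. $y\in F$ the orbits of both $x$ and $x'$ avoid the null sets where these agreements fail.

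The points $x$ and $x'$ have the same negative coordinates. The points $\sigma^{|u|}x$ and $\sigma^{|u'|}x'$ have the same non-negative coordinates. Therefore
\[1_B(\sigma^{j+|u|}x)=1_B(\sigma^{j+|u'|}x')=1_B(\sigma^{j+|u'|}x)\ \text{ for all }j\in\Z.\]
The equality of the two outer terms for all $j$ is a shift invariant condition on $x$. It holds with positive probability, and hence almost surely. So $\sigma^{|u|-|u'|}$ fixes every Pinsker set mod $0$.

By ergodicity, the Pinsker sigma-algebra consists of finitely many atoms which are permuted cyclically. Let $p$ be their number and $X_0$ one of them. Since $\sigma$ and $\sigma^p$ have the same Pinsker sigma-algebra, $(\sigma^p,\mu_0)$ has the $K$-property. If $h(\mu)=0$, then every Borel set is a Pinsker set, so $\mu$ is carried by a periodic orbit. This proves Theorem~B. \qed

\section{Exponential mixing for sofic-Dyck shifts}
Sections~\ref{gap-sec} and \ref{tower-sec} apply to all context-free shifts. There we show that an equilibrium state carried by a context-free code is exponentially mixing. From Section~\ref{summary-sec} on, $X$ is sofic-Dyck. In Sections~\ref{withfree-sec} and \ref{nofree-sec} we construct such a code in the two cases of Lemma~\ref{types}, and in Section~\ref{pfC} we conclude.

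\subsection{Finite first moment implies exponential decay}\label{gap-sec}
\begin{prop}\label{gap}
Let $L$ be a context-free language with $\sum_{w\in L}|w|\omega(w)<\infty$. Then $\sum_{w\in L}\omega(w)z^{|w|}<\infty$ for some $z>1$.
\end{prop}
\begin{proof}
Take a grammar for the non-empty words of $L$ in Chomsky normal form, without useless symbols. Let $\tilde L$ be the set of words derived from some non-terminal. Let $\mathcal C$ be the set of pairs $(u,v)$ such that $A\Rightarrow^*uBv$ for some non-terminals $A$, $B$. For each $A$, fix a word $w_A$ derived from $A$, and words $u_A$, $v_A$ such that $u_AAv_A$ is derived from the start symbol.

For fixed $A$ and $B$, the map $(u,v)\mapsto u_Auw_Bvv_A$ takes values in $L$, and each word $w$ has at most $|w|+1$ preimages. By \eqref{mult} and the hypothesis,
\[M:=\sum_{(u,v)\in\mathcal C}\omega(u)\omega(v)<\infty.\]
Similarly $\omega(\tilde L)<\infty$. Fix $\eta>0$ with $4\eta+16M^2\eta\leq1$. Choose $N$ such that the pairs in $\mathcal C$ with $|uv|\geq N$ contribute at most $\eta$ to $M$, and the words in $\tilde L$ of length greater than $N$ have total weight at most $\eta$.

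Call a word, or a node of a derivation tree, {\it big} if it has, or yields, more than $N$ letters. Given a big word in $\tilde L$, walk down its derivation tree from the root. Move to the big child as long as there is exactly one, and stop as soon as at least $N$ letters have been left behind. This writes the word in one of the following forms, with $(u,v)\in\mathcal C$ and with $w'$, $w''$ big words in $\tilde L$:
\begin{itemize}
\item $uw'v$ with $N\leq|uv|<2N$;
\item $uw'v$ with $|uv|<N$ and $|w'|\leq2N$;
\item $uw'w''v$ with $|uv|<N$.
\end{itemize}
Put $z=2^{1/(3N)}$. Let $F_n$ be the sum of $\omega(w)z^{|w|}$ over the big words in $\tilde L$ of length at most $n$. The three forms give
\[F_n\leq2\eta F_{n-1}+2M\eta+2MF_{n-1}^2.\]
Since $F_N=0$, induction and the choice of $\eta$ give $F_n\leq4M\eta$ for all $n$.
\end{proof}

\subsection{Towers over context-free codes}\label{tower-sec}
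A code $\F$ {\it carries} $\mu$ if there is a Borel set $Z\subset X$ of positive measure such that, for $\mu$-a.e. $x$, the word $x_{[a,b)}$ belongs to $\F$ whenever $a<b$ are consecutive times at which the orbit of $x$ visits $Z$.

\begin{prop}\label{tower}
If an allowed context-free code carries $\mu$, then the system $(\sigma^p,\mu_0)$ in Theorem~B is exponentially mixing.
\end{prop}

We use two known results on the full shift $I^{\Z_+}$ over a countable set $I$. Call a function on it {\it regular} if its oscillation on cylinders of length $k\geq1$ is uniformly $O(\beta^k)$ for some $\beta\in(0,1)$.

\begin{thm}[\cite{BS03,Sar03}]\label{gibbs}
Let $\psi$ be regular with $\sum_{i\in I}\sup_{[i]}e^\psi<\infty$, and let $P(\psi)$ be its pressure. Let $\nu$ be an invariant probability measure with $\psi\in L^1(\nu)$ and $h(\nu)+\int\psi\,{\rm d}\nu\geq P(\psi)$. Then equality holds, the logarithm of the Jacobian of $\nu$ is regular, and $\nu[i]$ is comparable to $\sup_{[i]}e^\psi$ uniformly in $i$.
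\end{thm}

\begin{thm}[\cite{You99}, Theorem~3]\label{young}
Let $\nu$ be as in Theorem~\ref{gibbs}. Consider a tower over $(I^{\Z_+},\nu)$ whose height depends only on the first symbol, has greatest common divisor $1$, and has an exponential tail. There are $\beta,\lambda\in(0,1)$ such that the correlation at time $n$ of $\varphi\in\mathcal C_\beta$ and $\psi\in L^\infty$ is $O(\|\varphi\|_{\mathcal C_\beta}\|\psi\|_\infty\lambda^n)$. Here $\mathcal C_\beta$ is the space of bounded functions on the tower that are Lipschitz with respect to $\beta^{s}$, where the separation time $s$ counts returns to the base.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{tower}]
Let $\F$ and $Z$ be as above. By Sinai's lemma \cite[Lemma~1.6]{Bow75} we may assume that $\phi$ depends only on the non-negative coordinates. For $\underline f=(f_0,f_1,\ldots)\in\F^{\Z_+}$ put
\[\psi(\underline f)=\sum_{j=0}^{|f_0|-1}\phi(\sigma^j(f_0f_1\cdots)).\]
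This function is regular. Each $\F^k$ is an allowed code, so Lemma~\ref{kraft} gives $\omega(\F^k)\leq D$ for all $k$. Hence $\psi$ satisfies the summability condition, and $P(\psi)\leq0$.

Let $\nu$ be the law of the sequence of words read between successive returns to $Z$, under the normalized restriction of $\mu$ to $Z$. Kac's formula gives $\int|f_0|\,{\rm d}\nu=1/\mu(Z)$, so $\psi$ is integrable. The two-sided sequence of return words determines the point of $Z$. Abramov's formula therefore gives
\[h(\nu)+\int\psi\,{\rm d}\nu=\frac1{\mu(Z)}\Big(h(\mu)+\int\phi\,{\rm d}\mu\Big)=0.\]
By Theorem~\ref{gibbs}, $\nu[f]$ is comparable to $\omega(f)$. Hence $\sum_{f\in\F}|f|\omega(f)<\infty$. By Proposition~\ref{gap}, $|f_0|$ has an exponential tail.

Let $p'$ be the greatest common divisor of the lengths of the words in $\F$, and put $X'=\bigcup_{j\in\Z}\sigma^{p'j}Z$. The sets $X',\ldots,\sigma^{p'-1}X'$ partition $X$ mod $0$. The tower of height $|f_0|/p'$ over $\nu$ factors onto the one-sided version of $(\sigma^{p'},p'\mu|_{X'})$.

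Let $\varphi_1$, $\varphi_2$ be H\"older continuous with exponent $\kappa$, and let $k$ be a multiple of $p'$. Approximate them within $O(e^{-\kappa k})$ by functions of the coordinates in $[-k,k]$, and compose these with $\sigma^k$. The results lift to the tower, with $\mathcal C_\beta$-norms $O(\beta^{-2k})$. By Theorem~\ref{young}, the correlation of $\varphi_1$ and $\varphi_2$ at time $p'n$ is $O(e^{-\kappa k}+\beta^{-2k}\lambda^n)$. Taking $k$ close to $\varepsilon n$ with $\varepsilon$ small proves exponential mixing.

Finally, $X'$ is a Pinsker set on which $\sigma^{p'}$ is mixing. Since all Pinsker sets are periodic, $X'$ is an atom of the Pinsker sigma-algebra. So $p'=p$, and $X'$ is an iterate of $X_0$.
\end{proof}

\subsection{Summaries}\label{summary-sec}
From now on the kind of an edge is determined by its label. Then letters are opening, closing or neutral, and matched pairs, balanced words and free times are defined directly on words and sequences. A balanced word is {\it prime} if its first and last letters are matched with each other.

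The {\it summary} of a balanced word $w$ is the set of pairs $(q,q')\in Q\times Q$ that are joined by an admissible path labeled $w$. The summary of $ww'$ is the composition of the summaries of $w$ and $w'$. The summary of a prime word $awb$ is determined by the letters $a$, $b$ and the summary of $w$. These two rules define a grammar whose non-terminals are indexed by summaries. Hence the balanced words with a given summary form a context-free language, and so do the prime ones. By Section~\ref{path-sec}(ii), a balanced word $u$ can be replaced on $\pi^{-1}[u]$ by any balanced word with the same summary.

\subsection{Measures with free times}\label{withfree-sec}
\begin{prop}\label{caseI}
In case {\rm(I)} of Lemma~\ref{types}, an allowed context-free code carries $\mu$.
\end{prop}
\begin{proof}
A {\it block} is an opening letter, a neutral letter or a prime word. A word without unmatched closing letters factors uniquely into blocks. For such a word $u$ and $S\subset Q$, let $S\cdot u$ be the set of final vertices of admissible paths labeled $u$ which start in $S$. All these paths are ascending, so $S\cdot(uu')=(S\cdot u)\cdot u'$.

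For a typical $x$, the word between two consecutive free times is a block. Suppose that $0$ is free. The sets $Q\cdot x_{[t,0)}$ are non-empty, and they decrease as $t\to-\infty$ through free times. So they stabilize at a non-empty set $S(x)$, and $S(\sigma^tx)=S(x)\cdot x_{[0,t)}$ for every free time $t>0$. Choose $S$ such that $Z=\{x\colon0\text{ is free and }S(x)=S\}$ has positive measure.

Let $\F$ be the set of products of blocks $b_1\cdots b_k$, $k\geq1$, such that $S\cdot b_1\cdots b_j=S$ holds for $j=k$ and for no smaller $j\geq1$. It contains the return words to $Z$. It is a prefix code over the alphabet of blocks, and so it is a code. It is allowed, because $S\cdot f=S\neq\emptyset$ for $f\in\F^*$. Lastly, $\F$ is obtained from a regular language by substituting for some letters the languages of prime words with given summaries. Hence it is context-free.
\end{proof}

\subsection{Measures without free times}\label{nofree-sec}
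\begin{prop}\label{caseII}
In case {\rm(II)} of Lemma~\ref{types}, an allowed context-free code carries $\mu$.
\end{prop}

We need some notation and two lemmas. For a typical $x$, the prime words enclosing a given time form a nested sequence which exhausts $x$. The sequences for two different times eventually coincide. By ergodicity there is a summary $\rho\neq\emptyset$ which occurs infinitely often in this sequence for $\mu$-a.e. $x$. Fix a prime word $w$ with summary $\rho$ and $\mu[w]>0$.

A {\it frame} is a pair $(az,z'b)$, where $a$ is an opening letter, $b$ is a closing letter, and $z$, $z'$ are balanced words, possibly empty. A {\it context} of depth $j\geq0$ is a sequence of frames $(\lambda_1,\lambda_1')\cdots(\lambda_j,\lambda_j')$, listed from the inside out. We identify it with the pair
\[(u,v)=(\lambda_j\cdots\lambda_1,\ \lambda_1'\cdots\lambda_j'),\]
which determines the frames, and we give it the weight $\omega(u)\omega(v)$. Contexts are multiplied by concatenating their sequences of frames. If a balanced word occurs strictly inside a prime word, then the two remaining parts form a context.

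Contexts act on summaries from the right: if $z$ has summary $\rho'$ and $c=(u,v)$, then $\rho'c$ is the summary of $uzv$. Let $\K$ be the monoid of contexts $c$ with $\rho c=\rho$. Let $U$ and $V$ be the monoids of first and second components of elements of $\K$. Let $\M$ be the monoid of all contexts $(u,v)$ with $u\in U$ and $v\in V$, so that $\K\subset\M$. We write $\K_j$ and $\M_j$ for the elements of depth $j$. Let $R$ be the set of summaries $\rho'$ for which there are contexts $e_{\rho'}$, $e_{\rho'}'$ with $\rho'e_{\rho'}=\rho$ and $\rho e_{\rho'}'=\rho'$, and fix such contexts.

\begin{lemma}\label{occur}
Every $c\in\M$ occurs as a run of consecutive frames in some element of $\K$.
\end{lemma}
\begin{proof}
For a typical $x\in[w]$, infinitely many prime words around this occurrence of $w$ have summary $\rho$. Hence $\sum_{(u,v)\in\K}\mu[uwv]=\infty$. For $(u,v)\in\K$ the word $uwv$ can be replaced by $w$. Proposition~\ref{subst} with $B=X$ gives $\mu[uwv]\leq D^2\omega(u)\omega(v)$. Therefore
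\begin{equation}\label{diverge}
\sum_{j\geq1}\omega(\K_j)=\infty.
\end{equation}

Let $j\geq1$. The first component of an element of $\M_j$ has exactly $j$ unmatched letters, all of them opening, and its first letter is one of them. So these first components form a suffix code. It is allowed because it lies in $U$. In the same way the second components form an allowed prefix code. By Lemma~\ref{kraft},
\begin{equation}\label{product}
\omega(\M_j)\leq D^2.
\end{equation}

Suppose that $c\in\M$ occurs in no element of $\K$. Below, $C$ denotes constants independent of $j$ and $k$. Let $\kappa\in\K_j$ and $1\leq k\leq j$, and choose $k$ of the frames of $\kappa$. For each chosen frame, let $\rho'\in R$ be the image of $\rho$ under the part of $\kappa$ up to and including this frame, and insert $e_{\rho'}\,c\,e_{\rho'}'$ after it. The result is a product of elements of $\K$ and copies of $c$. So it belongs to $\M$. Its depth is at most $Cj$, and by \eqref{mult} its weight is at least $C^{-k}\omega(\kappa)$.

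Every occurrence of $c$ in the result contains an inserted frame, so there are at most $Ck$ occurrences. We recover $\kappa$ and the chosen frames once we know which occurrences are the inserted copies, and the $k$ summaries $\rho'$. So each result is produced at most $C^k$ times. With \eqref{product}, we obtain a constant $C_3\geq1$ such that
\[(j/k)^k\,\omega(\K_j)\leq\binom jk\omega(\K_j)\leq C_3^k\,j.\]
Taking $k=\lfloor j/(2C_3)\rfloor$ gives $\omega(\K_j)\leq j2^{-k}$ for all large $j$. Since $\omega(\K_j)\leq D^2$ for every $j\geq1$, this contradicts \eqref{diverge}.
\end{proof}

\begin{lemma}\label{rank}
For every $c\in\M$ we have $\rho c\in R$.
\end{lemma}
\begin{proof}
Each context $c$ defines a partial map of $R$, which sends $\rho'$ to $\rho'c$ whenever $\rho'c\in R$. If $\rho'$ and $\rho'cc'$ lie in $R$, then so does $\rho'c$. So products of contexts correspond to compositions of partial maps. Call the cardinality of the image the {\it rank}. The rank of a product is at most the rank of each factor.

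Take an element of minimal rank in $\M$. By Lemma~\ref{occur} it is a factor of some $\kappa\in\K$, which then also has minimal rank in $\M$. For $c\in\M$, the element $\kappa c\in\M$ has the same rank as $\kappa$. So the partial map of $c$ is defined on the whole image of $\kappa$. This image contains $\rho\kappa=\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{caseII}]
Let $L'$ be the set of subwords of balanced words with summary $\rho$. It is context-free, its elements label admissible paths, and it contains all subwords of $\mu$-a.e. $x$. We claim that
\begin{equation}\label{sync}
uw\in L'\text{ and }wv\in L'\ \Longrightarrow\ uwv\in L'.
\end{equation}
The word $uw$ occurs in a balanced word with summary $\rho$. Surround the latter by an element of $\K$ of positive depth. We obtain a prime word $u_1wv_1$, where $(u_1,v_1)\in\K$ has depth $j_1\geq1$ and $u$ is a suffix of $u_1$. In the same way there is $(u_2,v_2)\in\K$ of depth $j_2\geq1$ such that $v$ is a prefix of $v_2$. Then $(u_1^{j_2},v_2^{j_1})\in\M$. By Lemma~\ref{rank} the summary of $u_1^{j_2}wv_2^{j_1}$ lies in $R$, so this word belongs to $L'$. This proves \eqref{sync}.

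Let $\F$ be the set of words $f$ such that $wf$ belongs to $L'$, ends with $w$, and contains exactly two occurrences of $w$. It is a prefix code. It is context-free, since it is obtained from $L'$ by intersecting with a regular language and deleting the prefix $w$. By \eqref{sync} and induction, $w\F^*\subset L'$, so $\F$ is allowed. It carries $\mu$, with $Z=\sigma^{|w|}[w]\cap X$.
\end{proof}

\subsection{Proof of Theorem~C}\label{pfC}
After time reversal if necessary, one of the two cases of Lemma~\ref{types} holds. By Proposition~\ref{caseI} or Proposition~\ref{caseII}, an allowed context-free code carries $\mu$. By Proposition~\ref{tower}, $(\sigma^p,\mu_0)$ is exponentially mixing. \qed

\begin{remark}
The last paragraph of the proof of Proposition~\ref{caseII} uses only \eqref{sync}. So Theorem~C also holds for any subshift whose language is context-free, provided that $\mu$ gives positive measure to a synchronizing word. For a general context-free shift the depth of a context cannot be read from its two components, and our proof of \eqref{product} does not apply.
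\end{remark}

\end{document}
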